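\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\var}{\mathsf{u}}
\newcommand{\varv}{\mathsf{v}}
\newcommand{\ws}{\mathbf{w}}
\newcommand{\zs}{\mathbf{z}}
\newcommand{\xs}{\mathbf{x}}
\newcommand{\ys}{\mathbf{y}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\CFL}{\mathsf{CFL}}
\newcommand{\HFL}{\mathsf{HFL}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\fmap}{\mathfrak{f}}
\newcommand{\gmap}{\mathfrak{g}}

\title{Tangle replacements, band moves and torsion orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

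\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Eftekhary's theorem that an $(n+1)$-tangle replacement
changes the knot Floer torsion order of a link by at most $n$, in both its
oriented and its unoriented form. The replacement is a connected sum, which
cannot lower the torsion order, followed by $n$ band moves, each of which lowers
it by at most one. The argument also applies when the inserted tangle is not
trivial.
\end{abstract}

\section{Introduction}

Alishahi and Eftekhary \cite{AE} showed that the torsion order $\Ord(K)$ in the
knot Floer homology of a knot $K$ is at most its unknotting number, and Eftekhary
\cite{Ef-rational} extended this bound from crossing changes to rational
replacements. Juh\'asz, Miller and Zemke \cite{JMZ} showed that $\Ord(K)$ is
smaller than the bridge index $\br(K)$. These results were unified in
\cite{Ef-tangle} by a theorem on tangles with any number of strands, which Zhu
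\cite{Zhu} has since applied to a conjecture of Sivek. The proof in
\cite{Ef-tangle} relies on holomorphic triangles, holomorphic quadrilaterals and
the maps induced by decorated link cobordisms. In this note we deduce the theorem
from the connected sum formula and a rescaling of the generators of a grid
complex.

We begin with the definitions. A \emph{trivial $(n+1)$-tangle} is a pair $(B,T)$
diffeomorphic to a round $3$-ball with $n+1$ parallel chords. Suppose that a ball
$B\subset S^3$ meets a link $K$ in such a tangle $T$. An \emph{$(n+1)$-tangle
replacement} substitutes $f(T)$ for $T$, where $f$ is a diffeomorphism of $B$
with $f(\partial T)=\partial T$. When $K$ is oriented, the replacement is
\emph{oriented} if $f$ preserves the set of points where $K$ enters $B$. The new
link then carries the orientation which agrees with that of $K$ outside $B$. We
write $d_t(K,K')$ for the least positive $n$ for which $K'$ results from $K$ by
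one $(n+1)$-tangle replacement, and $d_{ot}(K,K')$ for the least such $n$ when
the replacement is required to be oriented.

Let $\F=\Z/2$, and let $\Kcal=(K,\ws,\zs)$ be an oriented link with two sets of
marked points, which meet every component and alternate along it. A Heegaard
diagram for $\Kcal$ gives a finitely generated free complex $\CFL(\Kcal)$ over
$\F[\var,\varv]$, whose differential counts holomorphic disks $\phi$ of index one
with the weight $\var^{n_\ws(\phi)}\varv^{n_\zs(\phi)}$. Consider the two
complexes of free $\F[\var]$-modules
\[
\CFL^-(\Kcal)=\CFL(\Kcal)/(\varv)\qquad\text{and}\qquad
\CFL^=(\Kcal)=\CFL(\Kcal)/(\varv-\var),
\]
with homologies $\HFL^-(\Kcal)$ and $\HFL^=(\Kcal)$. The \emph{torsion order}
$\Ord(K)$ is the least $k\geq 0$ such that $\var^k$ annihilates the torsion
submodule of $\HFL^-(\Kcal)$, and $\Ord'(K)$ is obtained in the same way from
$\HFL^=(\Kcal)$. Neither number depends on the marked points.

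\begin{thm}[{Eftekhary \cite[Theorem 1.1]{Ef-tangle}}]\label{thm:main}
For all links $K,K'\subset S^3$,
\[
\Ord(K)\leq \Ord(K')+d_{ot}(K,K')\qquad\text{and}\qquad
\Ord'(K)\leq \Ord'(K')+d_{t}(K,K').
\]
\end{thm}

The main observation is that if $K'$ results from $K$ by an $(n+1)$-tangle
replacement, then $n$ band moves across $\partial B$ turn $K'$ into a connected
sum $K\#L$. Therefore
\[
\Ord(K)\ \leq\ \Ord(K\#L)\ \leq\ \Ord(K')+n
\]
in the oriented case, and the same holds for $\Ord'$ in general.

This is modelled on the proof of the bridge index bound in
\cite[Section 1.6]{JMZ}, where $L$ is the mirror of $K$ and $K'$ is an unlink.
The link $L$, and a cobordism from $K\sqcup L$ to $K'$, already occur in
\cite{Ef-tangle}. There, a triangle map is constructed in each direction, and
their composition is computed from associativity and a second cobordism, from
$L\#\overline{L}$ to an unlink. Comparing $K'$ with $K\#L$, rather than with $K$,
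makes these steps unnecessary. The maps we use for a single band are those of
Sarkar \cite{Sarkar} and of Ozsv\'ath, Stipsicz and Szab\'o
\cite[Section 8.3]{OSS-book}, \cite[Propositions 5.1 and 5.7]{OSS-unoriented}.
For knots, bounds on the torsion orders in terms of band moves appear in
\cite[Corollary 1.6]{JMZ} and in the work of Gong and Marengon \cite{GM}. We need
these bounds for links, and include their proof in full.

\section{Proof of the main theorem}

The two inequalities are proved together. Fix $\star\in\{-,=\}$, and let
$\Ord^\star$ stand for $\Ord$ in the first case and for $\Ord'$ in the second. We
call these the \emph{oriented} and the \emph{unoriented case}. In the oriented
case, all links, band moves and replacements are assumed to be oriented. In the
unoriented case, the differential does not distinguish $\ws$ from $\zs$, so
orientations play no role and may be chosen at will. We ignore gradings, and use
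three standard properties of link Floer homology.

\begin{itemize}
\item[(a)] \emph{Invariance} (\cite{OS-links}, \cite[Section 2]{MOS}; see also
\cite[Proposition 5.3]{Zemke}). Up to isomorphism, $\HFL^\star(\Kcal)$ depends
only on $K$ and on $m=|\ws|$. Denoting it by $H_m(K)$, we have
$H_{m+1}(K)\cong H_m(K)\oplus H_m(K)$. For the unknot $U$, we have
$H_1(U)=\F[\var]$.

\item[(b)] \emph{Grid diagrams} (\cite{MOS}). A grid diagram is a Heegaard
diagram whose generators are the grid states, and whose differential counts empty
rectangles. If $r$ is a rectangle from $\xs$ to $\ys$, then $\xs\setminus\ys$
consists of its NE and SW corners, and $\ys\setminus\xs$ of its NW and SE
corners. The vertical segments of the link are overpasses and run from $\zs$ to
$\ws$.

\item[(c)] \emph{Connected sums} (\cite[Theorem 11.1]{OS-links}, with the
variables of the different components identified). With one pair of marked
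points on each component of $K$, $L$ and $K\#L$,
\[
\CFL^\star(K\#L)\simeq\CFL^\star(K)\otimes_{\F[\var]}\CFL^\star(L).
\]
\end{itemize}

A \emph{band} for a link $J$ is an embedded square which meets $J$ exactly in two
opposite sides. The \emph{band move} exchanges these sides for the other two. It
is \emph{oriented} if the new link is oriented compatibly with $J$ away from the
band.

Suppose now that a ball $B$ meets $K$ in a trivial $(n+1)$-tangle $T$. Let $K'$
be a link, transverse to $\partial B$, which coincides with $K$ outside the
interior of $B$. In the oriented case, we assume that the orientations coincide
there too. The tangle $T'=K'\cap B$ is arbitrary.

\begin{lem}\label{lem:pinch}
There is a link $L$ such that $n$ band moves turn $K'$ into a connected sum
$K\#L$.
\end{lem}

\begin{proof}
Since $T$ is trivial, its strands $T_0,\ldots,T_n$ cobound disjoint disks in $B$
with disjoint arcs $a_0,\ldots,a_n\subset\partial B$. Let $A$ be the union of
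these arcs, and let $E$ be the part of $K$ outside the interior of $B$. Sliding
the strands across the disks shows that $E\cup A$ is isotopic to $K$. Set
$L=T'\cup A$.

Choose a neighborhood $\partial B\times[-1,1]$ of
$\partial B=\partial B\times\{0\}$ which meets $K'$ in $\partial A\times[-1,1]$.
Perform the band moves on $K'$ along the $n$ disjoint bands
\[
a_1\times[-1,1],\ \ldots,\ a_n\times[-1,1],
\]
as in Figure~\ref{fig:pinch}. The new link meets the sphere $\partial B$ only in
the two endpoints of $a_0$. It is therefore the connected sum of the two links
obtained by closing up its outer part and its inner part with $a_0$. These are
$E\cup A$ and $T'\cup A$, with $a_1,\ldots,a_n$ pushed off $\partial B$. So the
new link is $K\#L$.

In the oriented case, $K'$ enters $B$ at one end of each $a_i$ and leaves at the
other, because $\partial a_i=\partial T_i$. Thus the band moves are oriented. The
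outer summand is oriented like $E$, so it is $K$ with its given orientation.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65]
\foreach \s in {2,4}{
  \fill[black!15] (\s,-0.7) rectangle (\s+1,0.7);
  \draw[very thick] (\s,-1.3)--(\s,1.3) (\s+1,-1.3)--(\s+1,1.3);
  \draw[very thick] (\s+10,1.3)--(\s+10,0.7)--(\s+11,0.7)--(\s+11,1.3);
  \draw[very thick] (\s+10,-1.3)--(\s+10,-0.7)--(\s+11,-0.7)--(\s+11,-1.3);
}
\foreach \s in {0,10}{
  \draw (\s-0.5,1.3) rectangle (\s+5.5,2.3);
  \draw (\s-0.5,-1.3) rectangle (\s+5.5,-2.3);
  \node at (\s+2.5,1.8) {$E$};
  \node at (\s+2.5,-1.8) {$T'$};
  \draw[very thick] (\s,-1.3)--(\s,1.3) (\s+1,-1.3)--(\s+1,1.3);
  \draw[dashed] (\s-0.8,0)--(\s+5.8,0);
}
\node at (-1.5,0) {$\partial B$};
\node at (0.5,0.3) {\small $a_0$};
\node at (2.5,0.3) {\small $a_1$};
\node at (4.5,0.3) {\small $a_2$};
\draw[->] (6.7,0)--(8.3,0);
\end{tikzpicture}
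\caption{The link $K'$ with its bands (left) and the link $K\#L$ (right), for
$n=2$.}
\label{fig:pinch}
\end{figure}

\begin{lem}\label{lem:band}
Let $J$ and $J'$ differ by a band move. For all large $m$, there are
$\F[\var]$-homomorphisms $\fmap:H_m(J)\to H_m(J')$ and
$\gmap:H_m(J')\to H_m(J)$ whose compositions, in either order, are multiplication
by $\var$. In particular, the two modules have the same rank, and
\[
|\Ord^\star(J)-\Ord^\star(J')|\leq 1.
\]
\end{lem}

\begin{proof}
By an isotopy, shrink the band to a small square $Q$ in the projection plane,
with its vertical sides on $J$ and with no other part of $J$ above or below it.
In the oriented case these sides point in opposite directions, and we may assume
that the left one points up, by turning the band over if necessary. Let the
strands attached to the NW, NE, SE and SW corners of $Q$ extend to the west,
north, east and south, respectively, as in Figure~\ref{fig:grid}. Make the rest
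of the diagram out of horizontal and vertical segments in general position,
rotating crossings so that all overpasses are vertical. Taking $Q$ small enough,
we obtain grid diagrams $G$ for $J$ and $G'$ for $J'$ which differ only in the
four squares around one lattice point $p$. Of these, the NW and SE squares are
marked in $G$, and the NE and SW squares are marked in $G'$. In the oriented
case, these markings all belong to $\ws$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\foreach \s in {0,10}{
  \fill[black!12] (\s-1,-1) rectangle (\s+1,1);
  \draw[black!50] (\s-2,-2) rectangle (\s+2,2);
  \draw[black!50] (\s-2,0)--(\s+2,0) (\s,-2)--(\s,2);
  \fill (\s,0) circle (0.1);
  \node at (\s+0.38,0.38) {\small $p$};
}
\draw[very thick,->] (-1,-3)--(-1,1)--(-3,1);
\draw[very thick,->] (1,3)--(1,-1)--(3,-1);
\draw[very thick,->] (11,3)--(11,1)--(7,1);
\draw[very thick,->] (9,-3)--(9,-1)--(13,-1);
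\draw[thick,fill=white] (-1,1) circle (0.25);
\draw[thick,fill=white] (1,-1) circle (0.25);
\draw[thick,fill=white] (11,1) circle (0.25);
\draw[thick,fill=white] (9,-1) circle (0.25);
\end{tikzpicture}
\caption{The diagrams $G$ (left) and $G'$ (right) near the shaded band $Q$. The
circles are markings. The arrows apply only in the oriented case.}
\label{fig:grid}
\end{figure}

The complexes $(C,d)$ of $G$ and $(C',d')$ of $G'$ have the same generators.
Their differentials count the same rectangles: the empty rectangles which miss
$\zs$ in the oriented case, and all empty rectangles in the unoriented case. Let
such a rectangle $r$, from $\xs$ to $\ys$, have weight $\var^{W(r)}$ in $d$ and
weight $\var^{W'(r)}$ in $d'$. Put $e(\xs)=1$ if $p\in\xs$, and $e(\xs)=0$
otherwise. Then
\begin{equation}\label{eq:weights}
W'(r)-W(r)=e(\xs)-e(\ys).
\end{equation}
Indeed, if $p$ is the NE or SW corner of $r$, then of the four squares at $p$,
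the rectangle covers only the SW or only the NE one, and both sides equal $1$.
Likewise, both sides equal $-1$ if $p$ is the NW or SE corner of $r$. Otherwise,
$r$ covers none of the four squares, two adjacent ones, or all of them, and both
sides vanish.

Equation \eqref{eq:weights} says that
\[
\fmap:C\to C',\quad \fmap(\xs)=\var^{1-e(\xs)}\,\xs
\qquad\text{and}\qquad
\gmap:C'\to C,\quad \gmap(\xs)=\var^{e(\xs)}\,\xs
\]
are chain maps. Both compositions are multiplication by $\var$. This gives the
required homomorphisms when $m$ is the size of $G$, and by (a) for every larger
$m$.

The ranks agree since $\fmap$ becomes an isomorphism when $\var$ is inverted. If
$\xi\in H_m(J)$ is torsion and $k=\Ord^\star(J')$, then
$\var^{k+1}\xi=\gmap(\var^k\fmap(\xi))=0$. Hence
$\Ord^\star(J)\leq\Ord^\star(J')+1$, and the same argument applies with $J$ and
$J'$ exchanged.
\end{proof}

\begin{lem}\label{lem:sum}
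For any links $K$ and $L$, the module $H_m(L)$ has rank $2^{m-1}$, and
$H_m(K\#L)$ has a direct summand isomorphic to $H_m(K)$. In particular,
$\Ord^\star(K)\leq\Ord^\star(K\#L)$.
\end{lem}

\begin{proof}
Cutting a connected Seifert surface along arcs until it becomes a disk turns $L$
into the unknot by oriented band moves. So the rank of $H_m(L)$ is $2^{m-1}$, by
Lemma~\ref{lem:band} and (a).

Let $K$ and $L$ have $k$ and $l$ components, with one pair of marked points on
each. As $\F[\var]$ is a principal ideal domain, the free part
$\F[\var]^{2^{l-1}}$ of $H_l(L)$ splits off from $\CFL^\star(L)$ as a direct
summand with zero differential. By (c), the module $H_{k+l-1}(K\#L)$ then has the
direct summand $H_k(K)^{2^{l-1}}\cong H_{k+l-1}(K)$. The claim for larger $m$
follows from (a).
\end{proof}

\begin{thm}\label{thm:general}
Let $K'$ be obtained from $K$ by replacing a trivial $(n+1)$-tangle with an
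arbitrary tangle having the same endpoints. Then $\Ord'(K)\leq\Ord'(K')+n$. If
$K$ and $K'$ have the same orientation outside the ball, then also
$\Ord(K)\leq\Ord(K')+n$.
\end{thm}

\begin{proof}
Take $L$ from Lemma~\ref{lem:pinch}. By Lemma~\ref{lem:sum} and $n$ applications
of Lemma~\ref{lem:band},
\[
\Ord^\star(K)\leq\Ord^\star(K\#L)\leq\Ord^\star(K')+n.\qedhere
\]
\end{proof}

Theorem~\ref{thm:main} is the case of Theorem~\ref{thm:general} in which the new
tangle is $f(T)$, and $n$ is $d_t(K,K')$ or $d_{ot}(K,K')$.

\section{Examples and consequences}

We close by identifying $L$ in two familiar situations, and by recording two
further consequences of the lemmas. Nothing in this section is needed for
Theorem~\ref{thm:main}.

\begin{ex}
For a rational replacement we have $n=1$, and $L$ has bridge index at most two.
For a crossing change, $L$ is a Hopf link. A crossing change thus costs one band,
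rather than the usual two, and we recover the unknotting bound of \cite{AE}. In
the branched double cover, this case of Lemma~\ref{lem:pinch} is the familiar
description of a rational surgery as an integral surgery in a connected sum with
a lens space, used for instance in \cite{OS-rational}.
\end{ex}

\begin{ex}
Let $\partial B$ be a bridge sphere for a knot $K$, with $n+1=\br(K)$, and let
$T'$ be the reflection of the outer tangle $E$. Then $K'$ is an unlink, which has
torsion order zero, and $L$ is the mirror of $K$. Our argument becomes the proof
that $\Ord(K)\leq\br(K)-1$ in \cite[Section 1.6]{JMZ}. It is also shown in
\cite{JMZ} that torus knots give equality, so the oriented bound is sharp for
every $n$.
\end{ex}

\begin{ex}
Let $P$ be a pattern in the solid torus which meets a meridional disk
transversely in $n+1$ points. The satellite $P(C)$ is obtained from $P(U)$ by
tying these $n+1$ parallel strands into the companion knot $C$. If $C$ is
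knotted, the new tangle is not trivial. Theorem~\ref{thm:general} still applies,
and gives
\[
\Ord(P(C))\geq\Ord(P(U))-n\qquad\text{and}\qquad
\Ord'(P(C))\geq\Ord'(P(U))-n.
\]
\end{ex}

In \cite{Ef-tangle}, Theorem~\ref{thm:main} is derived from the existence of
certain $\F[\var]$-homomorphisms (Theorems 2.1 and 2.2 there). Those statements
also follow from our lemmas.

\begin{prop}
Suppose that an $(n+1)$-tangle replacement changes $K$ to $K'$, and that both
links have at most $m$ components. In both the oriented and the unoriented case,
there are $\F[\var]$-homomorphisms $H_m(K)\to H_m(K')$ and $H_m(K')\to H_m(K)$
whose compositions, in either order, are multiplication by $\var^n$.
\end{prop}

\begin{proof}
Both modules have rank $2^{m-1}$. Since they admit gradings, their torsion
submodules have the form $\bigoplus_i\F[\var]/(\var^{s_i})$ and
$\bigoplus_i\F[\var]/(\var^{t_i})$, respectively. We take the sequences $(s_i)$
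and $(t_i)$ to be non-increasing, and extend them by zeros.

For large $M$, the three lemmas show that multiplication by $\var^n$ on $H_M(K)$
factors through $H_M(K')$. Write $\Tor$ for the torsion submodule. Then
$\var^{n+j}\,\Tor\, H_M(K)$ is a subquotient of $\var^j\,\Tor\, H_M(K')$ for every
$j\geq 0$. Over a principal ideal domain, passing to a subquotient does not
increase the minimal number of generators. Dividing these numbers by $2^{M-m}$,
we find that
\[
\#\{k: s_k>n+j\}\leq\#\{k: t_k>j\}.
\]
For $j=t_i$ the right-hand side is less than $i$, so $s_i\leq t_i+n$. Both
tangles are trivial, so we may exchange $K$ and $K'$, and conclude that
$|s_i-t_i|\leq n$.

Now define the homomorphisms one summand at a time. Between the $i$-th torsion
summands, use the projection from the larger to the smaller, and multiplication
by $\var^n$ in the other direction. The latter is well defined because
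$|s_i-t_i|\leq n$. Between the free parts, use an isomorphism and $\var^n$ times
its inverse.
\end{proof}

\end{document}
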